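\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\be}{{\boldsymbol{\beta}}}
\newcommand{\ga}{{\boldsymbol{\gamma}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\SONC}{\mathrm{SONC}}
\DeclareMathOperator{\conv}{conv}
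\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\title{Circuit Polynomials and Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of nonnegative circuit polynomials (SONC) certify the nonnegativity of
sparse polynomials. Wang proved that a nonnegative polynomial is SONC if it
has one negative term, or several in a suitable position, and that every SONC
polynomial has a SONC decomposition without cancellation. In this paper, we
obtain all three theorems from one short separation argument. It shows that a
decomposition without cancellation exists as soon as the coefficients satisfy
a certain inequality for every convex function of the exponents. In each of
the three cases the inequality is then checked in a few lines. Only the
arithmetic-geometric mean inequality and textbook convexity are used.
\end{abstract}

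\section{Introduction}
Let $\PSD$ be the cone of polynomials in $\R[\x]=\R[x_1,\ldots,x_n]$ that are
nonnegative on $\R^n$. One way to certify membership in this cone is the
arithmetic-geometric mean (AM-GM) inequality. Reznick studied the resulting
forms in \cite{re}, and Iliman and de Wolff \cite{iw} introduced the cone
$\SONC$ of \emph{sums of nonnegative circuit polynomials}. A related
certificate, due to Chandrasekaran and Shah \cite{cs} and adapted to
polynomials by Murray, Chandrasekaran and Wierman \cite{mcw}, uses
\emph{sums of AGE polynomials} (SAGE). Here an AGE polynomial is a nonnegative
polynomial in which all terms but at most one are monomial squares.

To state the results, write a polynomial as
\begin{equation}\label{eq:f}
f=\sum_{\al\in\Lambda(f)}c_{\al}\x^{\al}-\sum_{\be\in\Gamma(f)}d_{\be}\x^{\be},
\end{equation}
where $\Lambda(f)$ consists of the exponents in $(2\N)^n$ that have a positive
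coefficient and $\Gamma(f)$ is the rest of the support. The terms indexed by
$\Gamma(f)$ are the \emph{negative terms}. As in \cite{mcw}, $f$ is
\emph{orthant-dominated} if some $\bv\in(\R\setminus\{0\})^n$ satisfies
$d_{\be}\bv^{\be}>0$ for all $\be\in\Gamma(f)$. The main results of Wang
\cite[Theorems 1.1, 4.1 and 1.3]{wang} are contained in the next three
theorems.

\begin{theorem}\label{thm:one}
A polynomial with at most one negative term is nonnegative if and only if it
is SONC.
\end{theorem}

\begin{theorem}\label{thm:several}
Let $f$ be orthant-dominated. Suppose that no hyperplane of $\aff\Lambda(f)$
spanned by points of $\Lambda(f)$ has points of $\Gamma(f)$ strictly on both
sides. Then $f$ is nonnegative if and only if it is SONC.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Every SONC polynomial has a SONC decomposition without cancellation.
\end{theorem}

Wang's version of Theorem~\ref{thm:several} also assumes that the Newton
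polytope is simple at some vertex and contains $\Gamma(f)$ in its interior.
We need neither assumption.

The proofs in \cite{wang} use Helly's theorem, the existence of positive
zeros, and sums of binomial squares built from mediated sets. Other proofs are
known. In \cite{mcw}, Theorem~\ref{thm:one} comes from the relative entropy
description of AGE signomials and an analysis of extreme rays.
Theorem~\ref{thm:sparse} further takes two elimination lemmas and a row
reduction, and both results are then transferred to polynomials. Katth\"an,
Naumann and Theobald \cite{knt} build on that elimination theorem. Papp
\cite{papp} shows that the support of $f$ suffices for a decomposition, by
proving strong duality for a power cone program and extending a dual solution
one exponent at a time. Feliu, Ferrer and Telek \cite{fft} use signed
discriminants and singular zeros to extend Wang's version of
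Theorem~\ref{thm:several} to nonseparable supports. Their Theorem~B drops the
simple vertex and keeps $\Gamma(f)$ in the interior.

The contribution of this paper is a single argument that replaces these steps.
For $\varphi\colon\R^n\to\R$, put
\begin{equation}\label{eq:L}
L_\varphi(f):=\sum_{\al\in\Lambda(f)}c_{\al}e^{\varphi(\al)}
-\sum_{\be\in\Gamma(f)}|d_{\be}|e^{\varphi(\be)}.
\end{equation}

\begin{theorem}\label{thm:main}
For $f\in\PSD$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\SONC$;
\item[\rm(ii)] $f$ is a sum of AGE polynomials;
\item[\rm(iii)] $L_\varphi(f)\ge0$ for every convex function
$\varphi\colon\R^n\to\R$;
\item[\rm(iv)] $f$ has a SONC decomposition without cancellation.
\end{enumerate}
\end{theorem}

The point is that $\varphi$ is defined at all exponents, including those that
cancel in a given decomposition, and that $L_\varphi$ is superadditive. So
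there is nothing to eliminate. We also never look for a zero or a minimizer of
$f$, and so boundary exponents and lower-dimensional Newton polytopes need no
separate treatment.

Several ingredients are borrowed. The dual cones were described by
log-convexity inequalities in \cite{cs,dnt,knt}; see also \cite{brsvy}.
Theorem~\ref{thm:main} could be deduced from those descriptions together with
Theorems~\ref{thm:one} and~\ref{thm:sparse}, and what we add is a direct proof
that yields these theorems instead. The closest work is \cite[Section~3]{knt},
where the polynomials \eqref{eq:g} below appear as test functions. The
absolute values in \eqref{eq:L} are those of the signomial representative of
\cite{mcw}. Vertices of the polytope in Lemma~\ref{lem:lp} are used in
\cite{mcw,papp}, duality is used for simplex Newton polytopes in
\cite{mcw,knt}, and regular subdivisions are related to the SONC cone in
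\cite{fdw}. Replacing a separating vector by its convex envelope is a
classical device in the theory of the convex order; compare \cite{st}.

Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:one} contains
the separation argument and Theorem~\ref{thm:one}, and
Section~\ref{sec:several} treats several negative terms.
Section~\ref{sec:sparse}, which does not depend on Section~\ref{sec:several},
proves Theorems~\ref{thm:sparse} and~\ref{thm:main}. We conclude in
Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and nonnegative polynomials}
An exponent is \emph{even} if it lies in $(2\N)^n$, and a \emph{monomial
square} is a term $c\x^{\al}$ with $c\ge0$ and $\al$ even. The coefficient of
$\x^{\ga}$ in $f$ is denoted by $f_{\ga}$. For a simplex $\Delta$ of any
dimension, $V(\Delta)$ is its vertex set and $\Delta^\circ$ its relative
interior. The following fact is classical \cite{re}.

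\begin{lemma}\label{lem:vertex}
If $f\in\PSD$, then $\Gamma(f)\subseteq\conv\Lambda(f)$.
\end{lemma}
\begin{proof}
Let $\ga$ be a vertex of the convex hull of the support, and choose $\bu$ so
that $\ga$ is the only maximizer of $\langle\bu,\cdot\rangle$ on the support.
For every $\bv\in\{\pm1\}^n$,
\[
f_{\ga}\bv^{\ga}=\lim_{t\to\infty}e^{-t\langle\bu,\ga\rangle}
f(v_1e^{tu_1},\ldots,v_ne^{tu_n})\ge0 .
\]
Hence every such vertex lies in $\Lambda(f)$.
\end{proof}

\subsection{Circuit polynomials}
Given a simplex $\Delta$ with even vertices and an exponent
$\be\in\Delta^\circ$, we call $\sum_{\al\in V(\Delta)}c_{\al}\x^{\al}-d\x^{\be}$
a \emph{circuit polynomial} when all $c_{\al}>0$. The cone $\SONC$ consists of
the finite sums of nonnegative circuit polynomials and monomial squares. Note
that all these summands are AGE polynomials.

\begin{definition}\label{def:nc}
Let $f$ be as in \eqref{eq:f}. For $\be\in\Gamma(f)$, let $\F(\be)$ be the
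finite set of simplices $\Delta$ with $V(\Delta)\subseteq\Lambda(f)$ and
$\be\in\Delta^\circ$. A \emph{SONC decomposition without cancellation} is a
representation of $f$ as
\begin{equation}\label{eq:nc}
\sum_{\be\in\Gamma(f)}\sum_{\Delta\in\F(\be)}f_{\be\Delta}
+\sum_{\al\in\Lambda(f)}r_{\al}\x^{\al},\qquad
f_{\be\Delta}=\sum_{\al\in V(\Delta)}c_{\be\Delta\al}\x^{\al}
-t_{\be\Delta}d_{\be}\x^{\be}\in\PSD,
\end{equation}
where all the numbers $c_{\be\Delta\al}$, $t_{\be\Delta}$, $r_{\al}$ are
nonnegative.
\end{definition}

\begin{remark}\label{rem:nc}
Such a representation shows that $f\in\SONC$. If $t_{\be\Delta}=0$, then
$f_{\be\Delta}$ is a sum of monomial squares. Otherwise Lemma~\ref{lem:vertex}
forces all $c_{\be\Delta\al}>0$, so $f_{\be\Delta}$ is a nonnegative circuit
polynomial. If $\al$ is a vertex of some $\Delta\in\F(\be)$, then
$r_{\al}\x^{\al}$ can be absorbed into $f_{\be\Delta}$. This gives the form of
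the decomposition in \cite[Section~5]{wang}.
\end{remark}

\subsection{Affine minorants}
We use two facts from convex analysis \cite[Sections 11 and 23]{ro}. A point
outside a closed convex subset of $\R^m$ is strictly separated from it by a
hyperplane. For a convex $\varphi\colon\R^n\to\R$ and a point $\be$, there is
an affine function $\ell\le\varphi$ with $\ell(\be)=\varphi(\be)$. We also use
linear programming duality, in the following standard form.

\begin{lemma}\label{lem:lp}
Let $\Lambda\subseteq\R^n$ be finite, $h\colon\Lambda\to\R$ and
$\be\in\conv\Lambda$. Then there are a simplex $\Delta$ with
$V(\Delta)\subseteq\Lambda$ and $\be\in\Delta^\circ$, and an affine function
$\ell$ on $\R^n$, such that $\ell\le h$ on $\Lambda$ and $\ell=h$ on
$V(\Delta)$.
\end{lemma}
\begin{proof}
Minimize $\sum_{\al}\lambda_{\al}h(\al)$ over the nonempty polytope of all
$\lambda\in\R_{\ge0}^{\Lambda}$ with $\sum_{\al}\lambda_{\al}(1,\al)=(1,\be)$.
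The minimum is attained at a vertex. The support of a vertex is affinely
independent, and we let $\Delta$ be its convex hull. The dual program
maximizes $\ell(\be)$ over the affine functions with $\ell\le h$ on $\Lambda$.
By complementary slackness, an optimal $\ell$ equals $h$ on $V(\Delta)$.
\end{proof}

\section{Polynomials with a single negative term}\label{sec:one}
We begin with the separation argument. It allows any number of negative terms
and will be used again in the next two sections.

\begin{proposition}\label{prop:sep}
Let $f\in\PSD$. If $L_\varphi(f)\ge0$ for every convex
$\varphi\colon\R^n\to\R$, then $f$ has a SONC decomposition without
cancellation.
\end{proposition}
\begin{proof}
Write $f$ as in \eqref{eq:f}, and put $\Lambda=\Lambda(f)$, $\Gamma=\Gamma(f)$
and $\bc=(c_{\al})_{\al\in\Lambda}$. We may assume $\Gamma\ne\emptyset$.
Keeping $\Lambda$, $\Gamma$ and the $d_{\be}$ fixed, let
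\[
K:=\Big\{\bc'\in\R^{\Lambda}\ \Big|\
\sum_{\al\in\Lambda}c'_{\al}\x^{\al}-\sum_{\be\in\Gamma}d_{\be}\x^{\be}
\text{ has the form \eqref{eq:nc}}\Big\}.
\]
We must show that $\bc\in K$. The set $K$ is convex, and
$K+\R_{\ge0}^{\Lambda}\subseteq K\subseteq\R_{\ge0}^{\Lambda}$. It is also
closed. Indeed, comparing coefficients gives $t_{\be\Delta}\le1$ and
$c_{\be\Delta\al},r_{\al}\le c'_{\al}$. So along a convergent sequence in $K$
these numbers have a convergent subsequence, and the nonnegativity of each
$f_{\be\Delta}$ passes to the limit.

Suppose that $\bc\notin K$. Then there are $\bw\in\R^{\Lambda}$ and $s\in\R$
with
\begin{equation}\label{eq:sep}
\langle\bw,\bc\rangle<s\le\langle\bw,\bc'\rangle
\qquad\text{for all }\bc'\in K.
\end{equation}
Since $K+\R_{\ge0}^{\Lambda}\subseteq K$, we can take $\bw\ge\mathbf 0$. Since
$K\subseteq\R_{\ge0}^{\Lambda}$, a small increase of all entries of $\bw$
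preserves \eqref{eq:sep}. Thus we may write $w_{\al}=e^{h(\al)}$ with
$h\colon\Lambda\to\R$.

Each $\be\in\Gamma$ lies in $\conv\Lambda$ by Lemma~\ref{lem:vertex}. Let
$\Delta_{\be}\in\F(\be)$ and $\ell_{\be}$ be given by Lemma~\ref{lem:lp}, let
$\lambda_{\be\al}$ be the barycentric coordinates of $\be$ in $\Delta_{\be}$,
and set
\begin{equation}\label{eq:g}
g_{\be}:=|d_{\be}|\sum_{\al\in V(\Delta_{\be})}
\lambda_{\be\al}\,e^{\ell_{\be}(\be)-h(\al)}\x^{\al}-d_{\be}\x^{\be}.
\end{equation}
Because $\sum_{\al}\lambda_{\be\al}h(\al)=\ell_{\be}(\be)$, the weighted AM-GM
inequality shows that the sum over $\al$ in \eqref{eq:g} is at least
$\prod_{\al}(\x^{\al})^{\lambda_{\be\al}}=|\x^{\be}|$. Hence $g_{\be}\in\PSD$,
and the coefficients of $\sum_{\be}g_{\be}$ on $\Lambda$ form a vector
$\bc'\in K$.

The function $\varphi:=\max_{\be\in\Gamma}\ell_{\be}$ is convex and satisfies
$\varphi\le h$ on $\Lambda$. Using $L_\varphi(f)\ge0$, we get
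\[
\langle\bw,\bc'\rangle=\sum_{\be\in\Gamma}|d_{\be}|e^{\ell_{\be}(\be)}
\le\sum_{\be\in\Gamma}|d_{\be}|e^{\varphi(\be)}
\le\sum_{\al\in\Lambda}c_{\al}e^{\varphi(\al)}
\le\langle\bw,\bc\rangle,
\]
which contradicts \eqref{eq:sep}.
\end{proof}

To check the hypothesis of Proposition~\ref{prop:sep}, we compare
$L_\varphi(f)$ with a value of $f$.

\begin{lemma}\label{lem:eval}
Let $f\in\PSD$ be orthant-dominated and let $\varphi\colon\R^n\to\R$. If an
affine function $\ell$ satisfies $\ell\le\varphi$ on $\Lambda(f)$ and
$\ell\ge\varphi$ on $\Gamma(f)$, then $L_\varphi(f)\ge0$.
\end{lemma}
\begin{proof}
Write $\ell=a+\langle\bu,\cdot\rangle$. Take $\bv\in(\R\setminus\{0\})^n$ with
all $d_{\be}\bv^{\be}>0$ and put $y_k=\sgn(v_k)e^{u_k}$. Then
$L_\varphi(f)\ge L_\ell(f)=e^af(y_1,\ldots,y_n)\ge0$.
\end{proof}

\begin{corollary}\label{cor:age}
If $f$ is an AGE polynomial and $\varphi\colon\R^n\to\R$ is convex, then
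$L_\varphi(f)\ge0$.
\end{corollary}
\begin{proof}
This is clear if $\Gamma(f)=\emptyset$, so let $\Gamma(f)=\{\be\}$. Either
$\be$ is even and $d_{\be}>0$, or $\x^{\be}$ takes both signs on
$\{\pm1\}^n$. In both cases $f$ is orthant-dominated. Apply
Lemma~\ref{lem:eval} to an affine $\ell\le\varphi$ with
$\ell(\be)=\varphi(\be)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
SONC polynomials are nonnegative. The converse is Corollary~\ref{cor:age}
followed by Proposition~\ref{prop:sep}.
\end{proof}

\section{Polynomials with several negative terms}\label{sec:several}
The same proof works whenever one affine function serves all negative terms.
The hypothesis of Theorem~\ref{thm:several} provides such a function.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Again only one direction needs proof. Let $f\in\PSD$, put
$\Lambda=\Lambda(f)$ and $\Gamma=\Gamma(f)$, and assume
$\Gamma\ne\emptyset$. Let $\varphi\colon\R^n\to\R$ be convex. By
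Lemma~\ref{lem:vertex}, the points of $\Gamma$ and their average $\bar\be$ lie
in $\conv\Lambda$. Apply Lemma~\ref{lem:lp} to $\bar\be$ and
$h=\varphi|_{\Lambda}$ to obtain $\Delta$ and $\ell$.

We claim that $\Gamma\subseteq\Delta$. Extend $V(\Delta)$ to an affine basis
$B\subseteq\Lambda$ of $\aff\Lambda$, with barycentric coordinate functions
$\mu_{\al}$, $\al\in B$. The zero set of $\mu_{\al}$ is the hyperplane spanned
by $B\setminus\{\al\}$, so $\mu_{\al}$ does not take both a positive and a
negative value on $\Gamma$. Its average over $\Gamma$ is $\mu_{\al}(\bar\be)$,
which is positive if $\al\in V(\Delta)$ and zero otherwise. Hence
$\mu_{\al}\ge0$ on $\Gamma$ in the first case and $\mu_{\al}=0$ on $\Gamma$ in
the second. This proves the claim.

Since $\varphi$ is convex and equals $\ell$ on $V(\Delta)$, we have
$\varphi\le\ell$ on $\Delta$, and so on $\Gamma$. Also $\ell\le\varphi$ on
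$\Lambda$. Lemma~\ref{lem:eval} gives $L_\varphi(f)\ge0$, and
Proposition~\ref{prop:sep} gives $f\in\SONC$.
\end{proof}

\begin{remark}\label{rem:nonsep}
In \cite{fft}, the pair $(\Lambda,\Gamma)$ is called \emph{nonseparable} if
every regular subdivision of $\Lambda$ has a cell containing $\Gamma$. In
other words, for every $h\colon\Lambda\to\R$ there is an affine $\ell$ with
$\ell\le h$ on $\Lambda$ and
$\Gamma\subseteq\conv\{\al\in\Lambda\mid\ell(\al)=h(\al)\}$. The last
paragraph of the proof applies with this cell in place of $\Delta$. Thus every
orthant-dominated $f\in\PSD$ with nonseparable $(\Lambda(f),\Gamma(f))$ is
SONC, even if $\Gamma(f)$ meets the boundary of the Newton polytope.
\end{remark}

\section{SONC decompositions need no cancellation}\label{sec:sparse}
It remains to observe that the inequality $L_\varphi(f)\ge0$ survives
addition, whatever terms cancel.

\begin{lemma}\label{lem:super}
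For all $f,g\in\R[\x]$ and $\varphi\colon\R^n\to\R$, we have
$L_\varphi(f+g)\ge L_\varphi(f)+L_\varphi(g)$.
\end{lemma}
\begin{proof}
An even $\be\in\Gamma(f)$ has $f_{\be}=-|d_{\be}|$. Therefore
\[
L_\varphi(f)=\sum_{\ga\text{ even}}f_{\ga}e^{\varphi(\ga)}
-\sum_{\ga\text{ not even}}|f_{\ga}|e^{\varphi(\ga)}.
\]
The first sum is linear in $f$, and the second is subadditive by the triangle
inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sparse} and~\ref{thm:main}]
Nonnegative circuit polynomials and monomial squares are AGE polynomials, so
(i) implies (ii). By Corollary~\ref{cor:age} and Lemma~\ref{lem:super}, (ii)
implies (iii). By Proposition~\ref{prop:sep}, (iii) implies (iv), and by
Remark~\ref{rem:nc}, (iv) implies (i). Theorem~\ref{thm:sparse} is the
implication from (i) to (iv).
\end{proof}

In particular, we recover the equality of the SONC and SAGE cones
\cite{mcw,wang}. Moreover, whenever a nonnegative polynomial is not SONC, a
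single convex function shows it.

\begin{example}
The nonnegative polynomial $f=1-3x+4x^2-3x^3+x^4=(x-1)^2(x^2-x+1)$ is used in
\cite{wang} to show that the hyperplane condition of
Theorem~\ref{thm:several} cannot be omitted. For
$\varphi(\gamma)=|\gamma-2|\log\frac32$ we find
\[
L_\varphi(f)=\tfrac94-\tfrac92+4-\tfrac92+\tfrac94=-\tfrac12,
\]
so $f\notin\SONC$.
\end{example}

\section{Conclusions and discussion}\label{sec:end}
We have reduced the three theorems of \cite{wang} to
Proposition~\ref{prop:sep}. Its hypothesis follows from a supporting affine
function for one negative term, from a common simplex for several negative
terms, and from the triangle inequality for sums. We end with two comments.
\begin{itemize}
\item Integrality of the exponents matters only for the signs of monomials.
For real exponents and nonnegativity on the open positive orthant, the same
proofs apply once every exponent is treated as even and $\bv=(1,\ldots,1)$.
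Remark~\ref{rem:nonsep} then gives \cite[Theorem~B]{fft} without the
assumption on the interior.
\item Proposition~\ref{prop:sep} is an existence statement. To compute a
decomposition, one can use relative entropy programming \cite{mcw} or circuit
generation \cite{papp}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{brsvy} G.~Blekherman, F.~Rinc\'on, R.~Sinn, C.~Vinzant, and J.~Yu,
\emph{Moments, sums of squares, and tropicalization}, arXiv:2203.06291.

\bibitem{cs} V.~Chandrasekaran and P.~Shah, \emph{Relative entropy relaxations
for signomial optimization}, SIAM J. Optim., 26 (2016), pp.~1147--1173.

\bibitem{dnt} M.~Dressler, H.~Naumann, and T.~Theobald, \emph{The dual cone of
sums of non-negative circuit polynomials}, Adv. Geom., 21 (2021);
arXiv:1809.07648.

\bibitem{fft} E.~Feliu, J.~Ferrer, and M.~L. Telek, \emph{Copositivity,
discriminants and nonseparable signed supports}, arXiv:2512.07373.

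\bibitem{fdw} J.~Forsg{\aa}rd and T.~de~Wolff, \emph{The algebraic boundary of
the sonc-cone}, SIAM J. Appl. Algebra Geom., 6 (2022); arXiv:1905.04776.

\bibitem{iw} S.~Iliman and T.~de~Wolff, \emph{Amoebas, nonnegative polynomials
and sums of squares supported on circuits}, Res. Math. Sci., 3 (2016),
article~9.

\bibitem{knt} L.~Katth\"an, H.~Naumann, and T.~Theobald, \emph{A unified
framework of SAGE and SONC polynomials and its duality theory}, Math. Comp.,
90 (2021); arXiv:1903.08966.

\bibitem{mcw} R.~Murray, V.~Chandrasekaran, and A.~Wierman, \emph{Newton
polytopes and relative entropy optimization}, Found. Comput. Math., 21 (2021);
arXiv:1810.01614.

\bibitem{papp} D.~Papp, \emph{Duality of sum of nonnegative circuit
polynomials and optimal SONC bounds}, J. Symbolic Comput., 114 (2023);
arXiv:1912.04718.

\bibitem{re} B.~Reznick, \emph{Forms derived from the arithmetic-geometric
inequality}, Math. Ann., 283 (1989), pp.~431--464.

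\bibitem{ro} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{st} V.~Strassen, \emph{The existence of probability measures with
given marginals}, Ann. Math. Statist., 36 (1965), pp.~423--439.

\bibitem{wang} J.~Wang, \emph{Nonnegative polynomials and circuit
polynomials}, SIAM J. Appl. Algebra Geom., 6 (2022); arXiv:1804.09455.
\end{thebibliography}
\end{document}
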